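\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-1.5ex}%
  {\normalfont\large\bfseries}}
\makeatother

\title{A Short Proof of Nonconnectedness for Moduli Spaces\\
of Nonnegative Sectional Curvature Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

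\begin{abstract}
Dessai, Klaus and Tuschmann found, in every dimension $4n+3\ge 7$, infinitely many homotopy types of closed simply connected manifolds whose moduli space of nonnegatively curved metrics has infinitely many path components. We give a short proof of their theorem. It uses index theory only on closed manifolds and needs no $\eta$-invariants, no Ricci flow and no rational homotopy theory. The argument separates connected components, and it applies to positive Ricci curvature as well.
\end{abstract}

\section{Introduction}

Suppose that a closed manifold $M$ carries a metric of nonnegative sectional curvature. Can any two such metrics be deformed into each other, up to isometry, without giving up the curvature condition? This is a question about the components of the moduli space $\MM_{sec\ge0}(M)$, and it has an analogue for every other curvature bound.

For positive scalar curvature, the Dirac operator detects infinitely many components already on the spheres $S^{4n+3}$, $n\ge1$, by work of Gromov and Lawson ([GL]) and Carr ([Ca]). Kreck and Stolz ([KS]) built their $s$-invariant from $\eta$-invariants and used it to find infinitely many components for positive Ricci curvature on certain seven-manifolds of Wang and Ziller ([WZ]). Kapovitch, Petrunin and Tuschmann ([KPT]) noticed that these examples also work for nonnegative sectional curvature. The step to all dimensions $4n+3$ was taken by Wraith ([Wr]) for positive Ricci curvature, and by Dessai, Klaus and Tuschmann ([DKT]) for nonnegative sectional curvature. Further examples are due to Dessai ([De1], [De2]) and Goodman ([Go]), among others.

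The purpose of this note is to give a simpler proof of the main theorem of [DKT], in the following form.

\begin{theorem}\label{main}
For every $n\ge1$ there are infinitely many closed smooth simply connected $(4n+3)$-manifolds $M$, no two of them homotopy equivalent, such that $\MM_{sec\ge0}(M)$ has infinitely many connected components, and hence infinitely many path components.
\end{theorem}

We keep the examples of [DKT], the circle bundles $M_{k,l}$ over $\C P^{2n}\times\C P^1$. We also keep the plan, due to [KS] and [DKT], of playing diffeomorphism finiteness for fixed $l$ against a number which grows linearly in $k$. The simplifications are these.

\begin{itemize}
\item Nonnegative curvature is relaxed to the open condition that the operator $4d^*d+\scal$ be positive. The Lichnerowicz argument applies directly to a path of such metrics. So no metric has to be deformed and no path has to be lifted from the moduli space. This removes the Ricci flow and the theorem of B\"ohm and Wilking ([BW]).
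\item We glue two disk bundles together and bound the signature of the result by a Betti number. What remains to be computed is one coefficient in a product of linear forms. This removes the Atiyah-Patodi-Singer theorem, the $s$-invariant and the Kreck-Stolz formula for circle bundles.
\item We view $M_{k,l}$ as a lens space bundle over $S^2$. Counting attaching maps gives at most $2l^2$ homotopy types for fixed $l$, and Novikov's classical finiteness theorem applies. This removes the integral cohomology ring, formality and Sullivan's finiteness theorem ([Su]).
\end{itemize}

Besides Novikov's theorem, the only deep results we quote are the signature theorem and the index theorem for the Dirac operator on a closed manifold.

The closest precedents are the following. The gluing idea is due to Gromov and Lawson ([GL]). Dessai ([De1]) applied it to nonnegatively curved disk bundles over $S^4$ and so avoided $\eta$-invariants in dimension seven; his argument uses Ebin's slice theorem and the Ricci flow. Schick and Wraith ([SW]) extended the index invariants to nonnegative scalar curvature, again by means of the Ricci flow. The lowest eigenvalue of $4d^*d+\scal$ is Perelman's $\lambda$-functional ([Pe]). The space of metrics on which it is positive is studied in [AFH], and the use of Kato's inequality to compare such operators with the Dirac operator is well known, see, e.g., [BD]. Our characteristic number is taken from Eells and Kuiper ([EK]). The fibration over $S^2$ occurs in [WZ]. Proving homotopy finiteness first and then applying surgery is the route taken in [De2] for a related family, there with the help of Postnikov towers.

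The proof also recovers the Ricci curvature statement of [DKT].

\begin{corollary}\label{cor}
For the manifolds $M$ constructed in the proof of Theorem \ref{main}, the moduli space $\MM_{Ric>0}(M)$ has infinitely many connected components, too.
\end{corollary}

Section \ref{prelim} gives a criterion for separating components and describes the topology of the examples. In Section \ref{proofs} we construct the metrics and apply the criterion.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge1$ is fixed and $M$ is a closed smooth simply connected manifold of dimension $4n+3$.

\subsection{Spaces and moduli spaces of metrics}\label{spaces}
We write $\RR_P(M)$ for the space of Riemannian metrics on $M$ with a property $P$, in the $C^\infty$-topology, and $\MM_P(M)$ for its quotient by $\Diff(M)$. For a metric $g$ let
\[
\lambda(g):=\inf_{f}\ \frac{\int_M\left(4|df|^2+\scal_g\, f^2\right)}{\int_M f^2},
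\]
where $f$ runs over the nonzero Lipschitz functions. The infimum is attained by a first eigenfunction of $4d^*d+\scal_g$. The function $\lambda$ is $\Diff(M)$-invariant. It is also continuous, since a $C^2$-small change of $g$ multiplies $|df|^2$ and the volume density by factors uniformly close to $1$ and changes $\scal_g$ by a uniformly small amount. Hence $\RR_{\lambda>0}(M)$ is an open invariant subset of the Fr\'echet space of symmetric $2$-tensors.

Suppose that $g$ has nonnegative sectional curvature. If $\lambda(g)\le0$, then a minimizer $f$ is constant and $\scal_g\equiv0$. So $g$ is flat, which is impossible on a closed simply connected manifold. Thus $\RR_{sec\ge0}(M)\subset\RR_{\lambda>0}(M)$, and clearly also $\RR_{Ric>0}(M)\subset\RR_{\lambda>0}(M)$. These inclusions induce continuous maps of moduli spaces. It therefore suffices to separate our metrics in $\MM_{\lambda>0}(M)$.

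\begin{lemma}\label{path}
If $[g_0]$ and $[g_1]$ lie in the same connected component of $\MM_{\lambda>0}(M)$, then there is a smooth path $\gamma:[0,1]\to\RR_{\lambda>0}(M)$, constant near its ends, from $g_0$ to $\phi^*g_1$ for some $\phi\in\Diff(M)$.
\end{lemma}

\begin{proof}
Write $g\sim g'$ if a polygonal path in $\RR_{\lambda>0}(M)$ joins $g$ to a pull-back of $g'$. This is an equivalence relation. Its classes are $\Diff(M)$-invariant, and they are open because every point of $\RR_{\lambda>0}(M)$ has a convex neighbourhood in this set. So they partition $\MM_{\lambda>0}(M)$ into open sets, and $g_0\sim g_1$. Now parametrize the polygonal path smoothly so that it rests for a while at each vertex.
\end{proof}

\subsection{Gluing and the index theorem}
By a {\em filling} of $(M,g)$ we mean a compact connected Riemannian spin manifold of nonnegative scalar curvature whose metric is a product near the boundary and whose boundary is isometric to $(M,g)$. The isometry need not respect orientations.

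\begin{lemma}\label{glue}
Let $[g_0]$ and $[g_1]$ lie in the same connected component of $\MM_{\lambda>0}(M)$, and let $W_i$ be a filling of $(M,g_i)$. Then $W_0$ and $W_1$ can be glued along their boundaries to a closed spin manifold $X$ with $\hat A(X)=0$.
\end{lemma}

\begin{proof}
Take $\gamma$ from Lemma \ref{path} and put $\varepsilon:=\min_s\lambda(\gamma(s))>0$. For $a>0$ give $Z:=M\times[0,a]$ the metric $h_t+dt^2$, where $h_t:=\gamma(t/a)$. Its scalar curvature is
\[
\scal_{h_t}-\tr h_t''+\tfrac34|h_t'|^2-\tfrac14(\tr h_t')^2\ \ge\ \scal_{h_t}-C/a^2,
\]
with $C$ independent of $a$. Choose $a$ with $C/a^2<\varepsilon$. Gluing by isometries of the boundaries, we obtain a closed Riemannian manifold $X=W_0\cup Z\cup W_1$. It is orientable since $M$ is connected. As $H^1(M;\Z/2)=0$, the Mayer-Vietoris sequence embeds $H^2(X;\Z/2)$ into $H^2(W_0;\Z/2)\oplus H^2(W_1;\Z/2)$, so $X$ is spin.

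Let $\psi$ be a harmonic spinor on $X$. The Lipschitz function $f:=|\psi|$ satisfies Kato's inequality $|df|\le|\nabla\psi|$ almost everywhere. We apply the Lichnerowicz formula ([LM, II \S8]), and then use $\scal\ge0$ on the $W_i$ and $\lambda(h_t)\ge\varepsilon$ on each slice of $Z$:
\[
0=\int_X\left(4|\nabla\psi|^2+\scal\,|\psi|^2\right)
\ \ge\ 4\int_{W_0\sqcup W_1}|df|^2+\left(\varepsilon-\frac C{a^2}\right)\int_Z f^2 .
\]
Hence $f$ vanishes on $Z$ and is constant on each $W_i$, so $\psi=0$. By the Atiyah-Singer theorem, $\hat A(X)$ is the index of the Dirac operator, and so it vanishes.
\end{proof}

\subsection{A characteristic number}
Put $m:=n+1$, $q:=2^{2m-1}\ge8$ and $r:=B_m/(2m)!\ne0$, where $B_1=1/6$, $B_2=1/30,\dots$ are the Bernoulli numbers. The $m$-th $\hat A$- and $L$-polynomials have the form
\begin{align*}
\hat{\mathcal A}_m&=r\left((-1)^m\,\tfrac{q-1}{q}\;p_1^m+\dots-\tfrac12\,p_m\right),\\
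\mathcal L_m&=2qr\left((-1)^{m-1}p_1^m+\dots+(q-1)\,p_m\right),
\end{align*}
where the dots stand for the other monomials ([Hir, \S1]). As in [EK], we cancel $p_m$ by forming
\[
N:=\mathcal L_m+4q(q-1)\,\hat{\mathcal A}_m\ \in\ \Q[p_1,\dots,p_n].
\]
The only coefficient of $N$ we shall need is that of $p_1^{n+1}$. It is
\begin{equation}\label{nu}
\nu=(-1)^m\,r\left(4(q-1)^2-2q\right)\ne0 .
\end{equation}

Now assume that
\begin{equation}\label{gap}
H^i(M;\Q)=0\qquad\text{for }3\le i\le4n,
\end{equation}
and let $W$ be a compact oriented manifold with boundary $M$. For $1\le j\le n$ the rational Pontrjagin class $p_j(W)$ then has a unique lift $\bar p_j\in H^{4j}(W,M;\Q)$, and we set
\[
N[W]:=\langle N(\bar p_1,\dots,\bar p_n),[W,M]\rangle .
\]

\begin{proposition}\label{criterion}
Let $M$ satisfy (\ref{gap}), let $[g_0]$ and $[g_1]$ lie in the same connected component of $\MM_{\lambda>0}(M)$, and let $W_i$ be a filling of $(M,g_i)$. Then
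\[
\bigl|\,|N[W_0]|-|N[W_1]|\,\bigr|\ \le\ b_{2n+2}(W_0)+b_{2n+2}(W_1).
\]
\end{proposition}

\begin{proof}
Let $X=W_0\cup_MW_1$ be given by Lemma \ref{glue}, and use rational coefficients. By excision, the ring $H^*(X,M)$ is the product of the rings $H^*(W_0,M)$ and $H^*(W_1,M)$. For $1\le j\le n$ the class $p_j(X)$ lifts to $H^{4j}(X,M)$ by (\ref{gap}), and by uniqueness the two components of the lift are the classes $\bar p_j$ of $W_0$ and $W_1$. Evaluating $N$ on $X$ and using the signature theorem, we get, for suitable signs,
\[
\pm N[W_0]\pm N[W_1]=\sign X+4q(q-1)\,\hat A(X)=\sign X .
\]
Finally, $|\sign X|\le b_{2n+2}(X)\le b_{2n+2}(W_0)+b_{2n+2}(W_1)$ by the Mayer-Vietoris sequence, because $H^{2n+1}(M)=0$.
\end{proof}

\subsection{Circle bundles as lens space bundles}
Let $B:=\C P^{2n}\times\C P^1$, so that $H^*(B;\Z)=\Z[x,y]/(x^{2n+1},y^2)$, where $x$ and $y$ are the hyperplane classes. From now on $k$ and $l$ are coprime positive integers with $k$ even, and hence $l$ odd. Let $W_{k,l}$ be the disk bundle of the complex line bundle $E\to B$ with first Chern class
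\[
c:=lx+ky,
\]
and let $M_{k,l}:=\partial W_{k,l}$. We give $W_{k,l}$ its complex orientation and identify its cohomology with that of $B$. Its tangent bundle is the pull-back of $TB\oplus E$.

We shall use the following theorem of Novikov ([No], see also [Br, Ch.~II]): {\em if $Y$ is a closed smooth simply connected manifold of dimension at least $5$ with $H^{4j}(Y;\Q)=0$ for all $j>0$, then the closed smooth manifolds homotopy equivalent to $Y$ form finitely many diffeomorphism classes.}

\begin{proposition}\label{topology}\leavevmode
\begin{enumerate}
\item $W_{k,l}$ is spin, and $b_{2n+2}(W_{k,l})=2$.
\item $M_{k,l}$ is simply connected, and $H^4(M_{k,l};\Z)$ has order $l^2$.
\item $H^i(M_{k,l};\Q)=0$ unless $i\in\{0,2,4n+1,4n+3\}$. In particular, (\ref{gap}) holds.
\item For fixed $l$, only finitely many diffeomorphism types occur among the $M_{k,l}$.
\end{enumerate}
\end{proposition}

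\begin{proof}
1. The class $c_1(TB\oplus E)=(2n+1+l)x+(2+k)y$ is even, and $x^{n+1},x^ny$ form a basis of $H^{2n+2}(B)$.

2. The fundamental group is the cokernel of $c:\pi_2(B)\to\Z$, which is trivial as $k$ and $l$ are coprime. By the Gysin sequence, $H^4(M_{k,l};\Z)$ is the cokernel of the map $H^2(B;\Z)\to H^4(B;\Z)$ given by $x\mapsto lx^2+kxy$, $y\mapsto lxy$. Its determinant is $l^2$.

3. The composition $M_{k,l}\to B\to\C P^1=S^2$ is a fibre bundle. Its fibre is the circle bundle over $\C P^{2n}$ with Euler class $lx$, that is, the lens space $L=S^{4n+1}/(\Z/l)$. Since $L$ is a rational homology sphere, the claim follows from the Wang sequence.

4. Note that $L$ does not depend on $k$. Pull the bundle back along $D^2\to D^2/S^1=S^2$ and trivialize it there. This presents $M_{k,l}$ as $L\cup_\chi(D^2\times L)$, for an attaching map $\chi:S^1\times L\to L$ which we may take to be the identity on $\{1\}\times L$. Homotopic attaching maps give homotopy equivalent spaces ([Ha, Prop.~0.18]), so let us count the homotopy classes of such maps.

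The deck transformations of $S^{4n+1}\to L$ are homotopic to the identity, so $\pi_1(L)=\Z/l$ acts trivially on all $\pi_i(L)$. By obstruction theory ([Ha, \S4.3]), the number of classes relative to $\{1\}\times L$ is therefore at most the product of the orders of the groups
\[
H^i(S^1\times L,\{1\}\times L;\pi_i(L))\cong H^{i-1}(L;\pi_i(L)),\qquad i\ge1 .
\]
Only $i=1$, $4n+1$ and $4n+2$ contribute, and the groups are
\[
H^0(L;\Z/l)=\Z/l,\qquad H^{4n}(L;\Z)=\Z/l,\qquad H^{4n+1}(L;\Z/2)=\Z/2 .
\]
So for fixed $l$ there are at most $2l^2$ homotopy types. By parts 2 and 3, Novikov's theorem applies to each of them.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

We define the metric on the disk bundle first and then restrict it to the boundary, so that there is no extension problem to solve.

\begin{proposition}\label{metric}
$M_{k,l}$ has a metric $g_{k,l}$ of nonnegative sectional curvature for which $W_{k,l}$, with a suitable metric, is a filling.
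\end{proposition}

\begin{proof}
We have $W_{k,l}=(S^{4n+1}\times S^3\times D^2)/T^2$, where $(z,w)\in T^2$ multiplies the three factors by $z$, $w$ and $z^lw^k$, respectively. Take round metrics on the spheres, and on $D^2$ a rotationally symmetric metric of nonnegative curvature which is a product near the boundary. The action is free and isometric, so by O'Neill's formula the quotient metric has nonnegative sectional curvature. It is a product near the boundary. Hence its restriction $g_{k,l}$ to the boundary has nonnegative sectional curvature as well.
\end{proof}

\begin{proposition}\label{number}
$N[W_{k,l}]=k\cdot P(l)$ for a Laurent polynomial $P$ which depends only on $n$ and has leading term $(2n+1)\,\nu\,l^{2n}$.
\end{proposition}

\begin{proof}
The total Pontrjagin class of $W_{k,l}$ is $(1+c^2)(1+x^2)^{2n+1}$. The Thom class $u\in H^2(W_{k,l},M_{k,l};\Q)$ is a lift of $c$. Since $y^2=0$, the relative classes
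\[
\alpha:=u\,(lx+ky)\qquad\text{and}\qquad\beta:=u\,(lx-ky)/l^2
\]
are lifts of $c^2$ and $x^2$. So for $1\le j\le n$ the class $\bar p_j$ is the part of degree $4j$ of $(1+\alpha)(1+\beta)^{2n+1}$. Substituting formally, we find
\[
N(\bar p_1,\dots,\bar p_n)=\sum_{i=0}^{n+1}\nu_i\,\alpha^i\beta^{n+1-i},
\]
with rational numbers $\nu_i$ which depend only on $n$. Setting $\beta=0$ in this polynomial identity shows that $\nu_{n+1}=\nu$. Since $u^{n+1}=uc^n$, the Thom isomorphism gives
\begin{align*}
\langle\alpha^i\beta^{n+1-i},[W_{k,l},M_{k,l}]\rangle
&=l^{-2(n+1-i)}\,\langle(lx+ky)^{n+i}(lx-ky)^{n+1-i},[B]\rangle\\
&=(2i-1)\,k\,l^{2i-2},
\end{align*}
where in the last step we read off the coefficient of $x^{2n}y$. Thus we may take $P(l)=\sum_{i=0}^{n+1}(2i-1)\,\nu_i\,l^{2i-2}$.
\end{proof}

For example, $n=1$ gives $N=p_1^2/4$ and $P(l)=3(l^2+3)(l^2-1)/(4l^2)$.

\begin{proof}[Proof of Theorem \ref{main}]
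By (\ref{nu}) and Proposition \ref{number}, we have $|P(l)|>4$ for all sufficiently large odd $l$. Fix such an $l$. Infinitely many positive even integers $k$ are coprime to $l$. By Proposition \ref{topology}, for an infinite set $K$ of them the manifolds $M_{k,l}$ are diffeomorphic to a single simply connected manifold $M=M(l)$. The metrics $g_{k,l}$, $k\in K$, thus define points of $\MM_{sec\ge0}(M)$, and they have the fillings $W_{k,l}$. For distinct $k,k'\in K$,
\[
\bigl|\,|N[W_{k,l}]|-|N[W_{k',l}]|\,\bigr|=|k-k'|\,|P(l)|>4=b_{2n+2}(W_{k,l})+b_{2n+2}(W_{k',l}).
\]
By Proposition \ref{criterion}, these points lie in pairwise different connected components of $\MM_{\lambda>0}(M)$, and hence of $\MM_{sec\ge0}(M)$. Finally, $H^4(M(l);\Z)$ has order $l^2$, so different values of $l$ give different homotopy types.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The metrics $g_{k,l}$, $k\in K$, have been separated in $\MM_{\lambda>0}(M)$. By Subsection \ref{spaces} it remains to show that they have positive Ricci curvature. Let $v\ne0$ be a horizontal vector of the Riemannian submersion $S^{4n+1}\times S^3\times S^1\to M_{k,l}$. The $S^1$-direction is not horizontal, so $v$ has a nonzero component in one of the first two factors. That sphere has dimension at least $3$, so it has a unit tangent vector $v'$ orthogonal both to this component and to the Hopf circle. Then $v'$ is horizontal, and $v,v'$ span a plane of positive curvature. By O'Neill's formula its image in $M_{k,l}$ is positively curved as well. Since all sectional curvatures of $g_{k,l}$ are nonnegative, the Ricci curvature is positive on the image of $v$.
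\end{proof}

\section*{References}

{\small
\begin{description}
\item{[AFH]} G. Antonelli, G. Frenck, B. Hanke, {\it Spaces of metrics with positive spectral scalar curvature}, arXiv:2607.28467.
\item{[BD]} C. B\"ar, M. Dahl, {\it Small eigenvalues of the conformal Laplacian}, Geom. Funct. Anal. {\bf 13} (2003), 483--508.
\item{[Br]} W. Browder, {\it Surgery on simply-connected manifolds}, Springer 1972.
\item{[BW]} C. B\"ohm, B. Wilking, {\it Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature}, Geom. Funct. Anal. {\bf 17} (2007), 665--681.
\item{[Ca]} R. Carr, {\it Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. {\bf 307} (1988), 63--74.
\item{[De1]} A. Dessai, {\it On the moduli space of nonnegatively curved metrics on Milnor spheres}, arXiv:1712.08821.
\item{[De2]} A. Dessai, {\it Moduli space of nonnegatively curved metrics on manifolds of dimension $4k+1$}, Algebr. Geom. Topol. {\bf 22} (2022), 325--347.
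\item{[DKT]} A. Dessai, S. Klaus, W. Tuschmann, {\it Nonconnected moduli spaces of nonnegative sectional curvature metrics on simply connected manifolds}, Bull. London Math. Soc. {\bf 50} (2018), 96--107.
\item{[EK]} J. Eells, N. Kuiper, {\it An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. {\bf 60} (1962), 93--110.
\item{[GL]} M. Gromov, H. B. Lawson, {\it Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES {\bf 58} (1983), 83--196.
\item{[Go]} M. J. Goodman, {\it On the moduli spaces of metrics with nonnegative sectional curvature}, arXiv:1712.01107.
\item{[Ha]} A. Hatcher, {\it Algebraic topology}, Cambridge University Press 2002.
\item{[Hir]} F. Hirzebruch, {\it Topological methods in algebraic geometry}, third edition, Springer 1966.
\item{[KPT]} V. Kapovitch, A. Petrunin, W. Tuschmann, {\it Non-negative pinching, moduli spaces and bundles with infinitely many souls}, J. Diff. Geom. {\bf 71} (2005), 365--383.
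\item{[KS]} M. Kreck, S. Stolz, {\it Nonconnected moduli spaces of positive sectional curvature metrics}, J. Amer. Math. Soc. {\bf 6} (1993), 825--850.
\item{[LM]} H. B. Lawson, M.-L. Michelsohn, {\it Spin geometry}, Princeton University Press 1989.
\item{[No]} S. P. Novikov, {\it Homotopically equivalent smooth manifolds. I}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 28} (1964), 365--474.
\item{[Pe]} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\item{[Su]} D. Sullivan, {\it Infinitesimal computations in topology}, Publ. Math. IH\'ES {\bf 47} (1977), 269--331.
\item{[SW]} T. Schick, D. J. Wraith, {\it Non-negative versus positive scalar curvature}, arXiv:1607.00657.
\item{[Wr]} D. J. Wraith, {\it On the moduli space of positive Ricci curvature metrics on homotopy spheres}, Geom. Topol. {\bf 15} (2011), 1983--2015.
\item{[WZ]} M. Wang, W. Ziller, {\it Einstein metrics on principal torus bundles}, J. Diff. Geom. {\bf 31} (1990), 215--248.
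\end{description}
}

\end{document}
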